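\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\p{\partial}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\W{\mathcal W}
\def\D{\mathcal D}
\def\cH{\mathcal H}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Flat coordinates for Kazama--Suzuki singularities\\[1mm]
and minuscule representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\bf Abstract}

Belavin, Gepner, and Kononov \cite{BGK} obtained the flat coordinates of the
$A_n$ singularity from its Gauss--Manin system and proposed to treat the
singularities of Kazama--Suzuki models \cite{KS} next. Most of these have
irrelevant deformations, and their flat coordinates have so far been accessible
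only order by order. We find a closed expression for the flat coordinates on the
whole versal deformation for every simply laced Hermitian symmetric coset of
level one. This class contains all the Gepner singularities \cite{Gep}, the
series $SO(2l)/U(l)$, and the $E_6$ and $E_7$ models. The expression is a sum
over planar trees of products of derivatives of one explicit polynomial, which
has degree at most three and takes values in the Lie algebra. We prove that the
corresponding primitive form is the one selected by Hodge theory. The proof also
shows that the Hodge structures of all these singularities have complex
multiplication.

\section{\bf Introduction}

The perturbed correlators of a topological Landau--Ginzburg model are described
by a Frobenius manifold \cite{DVV,Dub}. Its underlying space is the versal
deformation of the superpotential, and its metric comes from a primitive form of
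K.~Saito \cite{Saito}. The coupling constants of the model are the flat
coordinates of this metric, so solving the model requires expressing them through
the coefficients of the deformed superpotential. A large supply of such models
comes from the Kazama--Suzuki cosets \cite{KS}. For the simply laced Hermitian
symmetric cosets of level one, the chiral ring is the cohomology ring of the
symmetric space \cite{LVW}. Potentials with these Jacobi rings were found case by
case in \cite{LVW,Gep,EWY,GP}. The Grassmannians give the Gepner singularities,
which also describe the models $SU(N)_k/(SU(N-1)_{k+1}\times U(1))$ for all $N$
and $k$.

Closed expressions for the flat coordinates of simple and simple elliptic
singularities are due to Noumi and Yamada \cite{Noumi,NY}, and a short derivation
for $A_n$ was given in \cite{BGK}. A conjectural extension of that derivation was
applied to $SU(3)_3$, which has one marginal coupling \cite{BB}, and to $SU(3)_4$,
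which has one irrelevant coupling \cite{BS}. Ionov \cite{Ionov} constructed
primitive forms for all Gepner singularities from tensor powers of $A_n$, without
computing the flat coordinates. For a general quasihomogeneous singularity there
are the recursions of Li, Li, Saito, and Shen \cite{LLS,LLSS} and of Basalaev
\cite{Bas}. They take a so-called good basis as input and require reducing
differential forms to this basis at every order. Explicit good bases are known
for invertible polynomials \cite{HLSW}. We know of no earlier explicit good basis
for the general $SO(2l)/U(l)$ model or for the exceptional models.

In this paper, we give one formula for all the cosets above, with all relevant,
marginal, and irrelevant couplings switched on. Let $I_i$ be the Casimir
invariants of the Lie algebra, $e_+$ be the sum of the simple root vectors, and
$e_-$ be the lowest root vector. We put
\begin{equation}\label{Q0}
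Q_0(T)=\int_0^1\sum_{i\in A}T_i\,\nabla I_i\Big(e_++u\sum_{j\in A}T_jb_j\Big)du,
\qquad b_j=\frac{d}{du}\nabla I_j(e_++ue_-)\Big|_{u=0},
\end{equation}
where $A$ labels the generators of the chiral ring. This polynomial is at most
cubic. We let it act in the minuscule representation $V$ attached to the coset,
with the lowest weight vector $v_0$. The flat coordinates are then the components
of the vector
\begin{equation}\label{main}
s(t)=\sum_\tau\frac{t^\tau}{\tau!}\,Q_\tau(0)\,v_0 .
\end{equation}
Here $\tau$ runs over planar trees, and $Q_\tau(0)$ is the combination
\eqref{Qtau} of products of derivatives of $Q_0$. No equations have to be solved
and no forms have to be reduced. Primitive forms of these singularities in
general have moduli, and we prove that \eqref{main} belongs to the canonical one.

Several ideas that we use are known. The matrix potential of a Frobenius
manifold appears in the commutativity equations of Losev and Manin \cite{LM}.
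Hertling and Manin \cite{HM} showed that a Frobenius manifold is determined by
its restriction to directions that generate the ring. Our tree sum is an explicit
form of this reconstruction and is a series of the Butcher type \cite{But}. Along
one coordinate axis, the connection that we construct is the generalized Airy
equation studied in \cite{BDY,JKY}. The description of the chiral ring in
Sec.~4.2 is close to a theorem of Panyushev \cite{Pan}. Complex multiplication is
expected for rational conformal theories after Gukov and Vafa \cite{GV}.

\bigskip

In Sec.~2, we collect the facts that we need about primitive forms and minuscule
representations.

In Sec.~3, we express the flat coordinates of any quasihomogeneous singularity
through a matrix polynomial $Q_0$ attached to its linear deformations.

In Sec.~4, we construct the Kazama--Suzuki potentials together with their
Gauss--Manin systems, by one argument for all types.

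In Sec.~5, we identify the canonical good basis and prove \eqref{Q0} and
\eqref{main}.

In Sec.~6, we write out the result for Gepner singularities and compute an
example for $E_6$.

In the appendix, we compute the higher residue pairing.

\section{\bf Background}

\subsection{Saito Frobenius manifolds}

Let $f(x_1,\dots,x_n)$ be a quasihomogeneous polynomial with an isolated
singularity, with the Milnor number $\mu$, and without terms of order less than
three. We fix a basis of its Jacobi ring consisting of monomials $\phi_\alpha$.
Such a basis necessarily contains $1$ and all the $x_i$. The versal deformation is
\begin{equation}\label{F}
F=f+\sum_\alpha t_\alpha\phi_\alpha .
\end{equation}
For this or any other deformation of $f$, the Brieskorn lattice
\[
\cH_F=\Omega^n[[t,z]]\big/(z\,d+dF\wedge)\,\Omega^{n-1}[[t,z]]
\]
is free of rank $\mu$ over $\C[[t,z]]$, and modulo $z$ it is the Jacobi ring of
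$F$ times $dx$. It carries the Gauss--Manin operators
$z\nabla_\alpha=z\p_\alpha+\p_\alpha F$ and the higher residue pairing $K$ with
values in $\C[[t,z]]$ \cite{Saito,LLS}. We omit the customary factor $z^n$ in $K$.
This pairing is $\C[[t]]$-bilinear, is homogeneous when $F$ is, equals the
residue pairing modulo $z$, and satisfies
\begin{equation}\label{K}
\begin{gathered}
K(za,b)=-K(a,zb)=zK(a,b),\\
z\p_\alpha K(a,b)=K(z\nabla_\alpha a,b)-K(a,z\nabla_\alpha b).
\end{gathered}
\end{equation}

We give $f$ and $z$ the weight one, and $dx_i$ the weight of $x_i$. A {\it good
basis} is a graded subspace $B=\bigoplus_pB_p$ of $\cH_f$ such that
$\cH_f=B[[z]]$ and $K(B,B)\subset\C$. It contains $v_0=[dx]$. We write $\eta$ for
the restriction of $K$ to $B$.

We use the following known result \cite{MSaito,Her,LLS}. For the deformation
\eqref{F}, a good basis extends to a frame $\cH_F=B[[t,z]]$ in which
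\begin{equation}\label{frame}
z\nabla_\alpha=z\p_\alpha+C_\alpha(t),
\end{equation}
with matrices $C_\alpha$ independent of $z$. The extension of $v_0$ is a primitive
form. For its Frobenius structure, the map $\p_\alpha\mapsto C_\alpha v_0$
identifies the flat vector fields with the constant vectors of $B$, the metric
with $\eta$, and multiplication by $\p_\alpha$ with $C_\alpha$.

Since \eqref{frame} is flat for all $z$, the $C_\alpha$ commute and
$C_\alpha=\p_\alpha Q$ for a unique matrix series $Q(t)$ with $Q(0)=0$. The flat
coordinates $s\in B$ and the prepotential $\mathcal F$ are therefore given by
\begin{equation}\label{sQ}
s(t)=Q(t)v_0,\qquad \p_a\p_b\mathcal F=\eta(Qa,b),\quad a,b\in B.
\end{equation}

\subsection{The canonical good basis}

Setting $z=1$ identifies $B$ with $H=\Omega^n/(d+df\wedge)\Omega^{n-1}$. The
integrals $\int_\Gamma e^f\omega$ make $H$ dual to the complexification of
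$H_n(\C^n,\operatorname{Re}f\ll0;\Q)$ \cite{Pham}. Hence $H$ has a rational
structure and a complex conjugation $\kappa$. We call $B$ {\it canonical} if
\begin{equation}\label{can}
\kappa B_p=B_{n-p}\quad\text{for all }p .
\end{equation}
There is at most one such $B$. Indeed, the elements of weight $p$ of $\cH_f$ map
isomorphically onto $H_{(p)}=\bigoplus_{j\in\mathbb Z_{\ge0}}B_{p-j}\subset H$.
This space does not depend on $B$, and \eqref{can} gives
$B_p=H_{(p)}\cap\kappa H_{(n-p)}$.

The spaces $H_{(p)}$ form the Hodge filtration on the monodromy eigenspaces in the
cohomology of the Milnor fibre \cite{Ste}. The canonical basis is thus the Hodge
decomposition, which is the splitting behind the existence theorem of M.~Saito
\cite{MSaito}. In general it depends on transcendental periods of $f$.

\subsection{Kazama--Suzuki chiral rings}

Let $\g$ be a simply laced simple Lie algebra of rank $r$, with an invariant form
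$(\,,)$, a Cartan subalgebra $\h$, the Weyl group $\W$, the Coxeter number $h$, and
the exponents $1=m_1\le\dots\le m_r=h-1$. Let $\rho\in\h$ be the element on which
every simple root equals one. Its eigenspaces give
$\g=\bigoplus_{|k|<h}\g_k$, with $e_+\in\g_1$ and $e_-\in\g_{1-h}$. Let
$I_1,\dots,I_r$ be basic invariants, $\deg I_i=m_i+1$, and let
$J_i=\nabla I_i:\g\to\g$ be their gradients.

Let $V$ be a minuscule representation with the lowest weight $\lambda$ and the
lowest weight vector $v_0$. Its weights form the orbit $\W\lambda$ and have
multiplicity one. We give a vector of weight $\nu$ the degree $(\nu-\lambda)(\rho)$.
The stabilizer $\W_\lambda$ is a reflection group, so $R=\C[\h]^{\W_\lambda}$ is a
polynomial ring. The chiral ring of the corresponding level-one coset is
\cite{LVW}
\begin{equation}\label{R0}
R_0=R/(I_1,\dots,I_r).
\end{equation}
The possibilities are as follows \cite{EWY}.

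\medskip
\begin{center}
\begin{tabular}{lll}
coset & $V$ & degrees of generators of $R_0$\\ \hline
$SU(h)/S(U(n)\times U(h-n))$, $2n\le h$ & $\Lambda^n\C^h$ & $1,2,\dots,n$\\
$SO(2l)/(SO(2l-2)\times U(1))$ & vector & $1,\ l-1$\\
$SO(2l)/U(l)$ & spinor & $1,3,\dots,2[l/2]-1$\\
$E_6/(SO(10)\times U(1))$ & $\mathbf{27}$ & $1,4$\\
$E_7/(E_6\times U(1))$ & $\mathbf{56}$ & $1,5,9$
\end{tabular}
\end{center}
\medskip

A quasihomogeneous isolated singularity is determined by its Jacobi ring, up to a
change of variables and the addition of squares \cite{MY}. Any quasihomogeneous
polynomial with the Jacobi ring \eqref{R0} therefore represents the singularity
of the model.

We need four known facts.

\smallskip
(a) \cite{Kos1,Kos2} The $J_i$ are a basis, over the invariants, of the equivariant
polynomial maps $\g\to\g$. At every point $X$ of
\[
\mathcal S=e_++\bigoplus_{k\le0}\g_k ,
\]
and at every regular point of $\h$, the $J_i(X)$ are a basis of the centralizer of
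$X$, which is abelian. The element $e_++e_-$ is not nilpotent. The invariants of
positive degree less than $h$ vanish on it, and we normalize $I_r(e_++e_-)=1$.

\smallskip
(b) (\cite{SaitoW} and \cite[Lecture 4]{Dub}) Define invariant polynomials by
\begin{equation}\label{Gamma}
g^{ij}=(J_i,J_j),\qquad (\Hess I_i)\,J_j=\sum_k\Gamma^{ji}_kJ_k .
\end{equation}
They are the contravariant components and Christoffel symbols of the Euclidean
metric on $\h/\W$. The $I_i$ can be chosen so that $\gamma^{ij}=\p g^{ij}/\p I_r$ is
a constant invertible matrix. The derivatives $\p\Gamma^{ji}_k/\p I_r$ are the
Christoffel symbols of $\gamma$ and then vanish. We call such invariants {\it flat}
and use them until the end of Sec.~5.2, where this restriction is removed.

\smallskip
(c) The commuting operators $J_i(e_+)$ generate $V$ from $v_0$. To see this, take
the integrable lowest weight module of the affine algebra, of unit level, whose
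ground states form $V$. It is irreducible under the principal Heisenberg
subalgebra. This is proved in \cite{KKLW} for the basic module, and the other
modules are its twists by symmetries of the affine Dynkin diagram. The module is
hence generated from $v_0$ by the elements of $\g[u]$ that commute with
$e_++ue_-$. Positive powers of $u$ raise the energy, so $V$ is generated by the
constant terms of these elements. They commute with $e_+$, and (a) applies.

\smallskip
(d) \cite[Sec.~3]{Pan} The graded spaces $V\otimes\C[\h]^\W$ and $R$ have the same
Hilbert series.

\section{\bf Linear deformations and the flat coordinates}

In this section, $f$ and $B$ are any singularity and good basis as in Sec.~2.1.
Let $Q_0(T)$ be the restriction of $Q$ to the linear deformations
\begin{equation}\label{lin}
f+\sum_{i=1}^nT_ix_i .
\end{equation}
It is a polynomial, because it is homogeneous and the $T_i$ have positive weights.

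We first note that $Q_0$ can be found without leaving the family \eqref{lin}.
Suppose that two frames over this family agree at $T=0$, and that the connection
has the forms $z\,d+C$ and $z\,d+\tilde C$ in them, with $C$ and $\tilde C$
independent of $z$. The transition matrix satisfies $z\,dS=S\tilde C-CS$. If $S_k$
is the term of $S-1$ of the lowest order $k\ge1$ in $T$, then $z\,dS_k$ is the term
of order $k-1$ in $\tilde C-C$. The former is divisible by $z$ and the latter is
independent of $z$, so $S_k=0$. Hence $S=1$. Thus {\it any frame over \eqref{lin}
that extends $B$ and has the form \eqref{frame} computes $Q_0$.}

We now recover $Q$ from $Q_0$. Modulo $z$, the operator $z\nabla_\alpha$ is
multiplication by $\phi_\alpha$, and by \eqref{frame} its matrix is $C_\alpha$. If
$t_i$ denotes the coefficient of $x_i$ in \eqref{F}, it follows that
\begin{equation}\label{HJ}
\frac{\p Q}{\p t_\alpha}=
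\phi_\alpha\Big(\frac{\p Q}{\p t_1},\dots,\frac{\p Q}{\p t_n}\Big).
\end{equation}
This is the Hamilton--Jacobi equation obeyed by the critical values of $F$, but
for a matrix-valued function. We regard $T$ as a point of the versal space and
integrate \eqref{HJ} from $T$ to $T+t$:
\begin{equation}\label{int}
Q(T+t)=Q_0(T)+\sum_\alpha t_\alpha\int_0^1
\phi_\alpha\big(\p_{T}Q(T+ut)\big)\,du .
\end{equation}
In each monomial $\phi_\alpha=x_{i_1}\cdots x_{i_l}$ we fix the order
$i_1\le\dots\le i_l$. Equation \eqref{int} has only one solution in power series,
since it gives the terms of any degree in $t$ through the terms of lower degrees.

To write the solution, we define planar trees as follows. A tree is either a
single leaf $\circ$, or a root vertex marked by some $\alpha$ with trees
$\tau_1,\dots,\tau_l$ attached above it from left to right. Here
$\phi_\alpha=x_{i_1}\cdots x_{i_l}$, and the edge leading to $\tau_a$ carries the
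index $i_a$. A vertex marked by the monomial $1$ has $l=0$ and does not count as a
leaf. Let $|\tau|$ be the number of marked vertices and $t^\tau$ be the product of
the $t_\alpha$ over them. We put
\[
\circ\,!=1,\quad Q_\circ=Q_0,\qquad
\tau!=|\tau|\,\tau_1!\cdots\tau_l!,\quad
Q_\tau=\frac{\p Q_{\tau_1}}{\p T_{i_1}}\cdots\frac{\p Q_{\tau_l}}{\p T_{i_l}} .
\]
Thus $\tau!$ is the product, over the marked vertices, of the numbers of marked
vertices in the subtrees growing from them.

We substitute $\sum_\tau t^\tau Q_\tau(T)/\tau!$ for $Q(T+t)$ on the right of
\eqref{int}. Each tree $\tau\ne\circ$ arises exactly once, with the coefficient
\[
\frac{t^\tau}{\tau_1!\cdots\tau_l!}\int_0^1u^{|\tau|-1}du=\frac{t^\tau}{\tau!}.
\]
The series is therefore the solution. Finally, we number the leaves $1,\dots,L$ from
left to right and give each leaf its own copy of the variables $T$. The Leibniz
rule yields
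\begin{equation}\label{Qtau}
Q_\tau(0)=\prod_{\text{edges }\epsilon}
\Big(\sum_{\text{leaves }\ell\text{ above }\epsilon}
\frac{\p}{\p T^{(\ell)}_{i(\epsilon)}}\Big)\,
Q_0(T^{(1)})\cdots Q_0(T^{(L)})\,\Big|_{T^{(1)}=\dots=T^{(L)}=0},
\end{equation}
where $i(\epsilon)$ is the index of the edge, an empty sum is zero, and an empty
product is the identity. Setting $T=0$ gives the following result.

\medskip
{\bf Theorem 1.} {\it For every singularity and good basis as in Sec.~2.1,
\[
Q(t)=\sum_\tau\frac{t^\tau}{\tau!}\,Q_\tau(0),
\]
with $Q_\tau(0)$ given by \eqref{Qtau}. In particular, the flat coordinates are
given by \eqref{main}.}
\medskip

Only finitely many trees contribute to each power of $t$. The resulting power
series converges for small $t$ by the Cauchy--Kovalevskaya theorem, applied to the
equation $\p_uQ=\sum t_\alpha\phi_\alpha(\p_TQ)$ for $Q(T+ut)$. It remains to find
$B$ and $Q_0$ for the Kazama--Suzuki models.

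\section{\bf Minuscule representation, singularity, and Gauss--Manin system}

We first build a flat connection from $\g$ alone. We then show that in a minuscule
representation it is the Gauss--Manin system of a polynomial.

\subsection{A flat connection with values in the Lie algebra}

We grade the functions on $\mathcal S$ by giving the linear coordinates on $\g_k$
the degree $1-k>0$. We say that a $\g$-valued polynomial has degree $d$ if its
$\g_k$-component has degree $d-k$ for each $k$. The scaling
$X\mapsto c\Ad(c^{-\rho})X$ preserves $\mathcal S$ and shows that $I_i$ has degree
$m_i+1$ and $J_i$ has degree $m_i$.

Let $\p_-$ be the derivative in the direction $e_-$. It lowers degrees by $h$. Hence
$\p_-I_k=\delta_{kr}$ on $\mathcal S$, the values of $\p_-J_i$ lie in
$\bigoplus_{k<0}\g_k$, and $\p_-^2J_i=0$. We define the vector field $Y_i$ on
$\mathcal S$ by
\[
Y_iX=\p_-J_i(X).
\]
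It commutes with $\p_-$ and lowers degrees by $h+1-m_i>0$.

We compute its action on the invariants. By \eqref{Gamma} and the symmetry of the
Hessian,
\[
Y_iI_j=\big(J_j,(\Hess I_i)e_-\big)=\sum_k\Gamma^{ji}_k\,(J_k,e_-)=\Gamma^{ji}_r .
\]
Pairing the second equation in \eqref{Gamma} with $X$ and using Euler's identity,
we get $m_ig^{ij}=\sum_k(m_k+1)\Gamma^{ji}_kI_k$. By (b), the derivative of this
equation in $I_r$ is $m_i\gamma^{ij}=h\Gamma^{ji}_r$. If $\gamma_{ij}$ is the inverse
matrix, the invariants
\begin{equation}\label{T}
T_i=\frac h{m_i}\sum_j\gamma_{ij}I_j,\qquad \deg T_i=h+1-m_i,
\end{equation}
therefore satisfy $Y_iT_j=\delta_{ij}$. They freely generate $\C[\h]^\W$.

We next show that $N_{ij}=Y_iJ_j-Y_jJ_i$ vanishes. Applying $Y_i$ to $[X,J_j]=0$
gives $[X,Y_iJ_j]=-[\p_-J_i,J_j]$. Consequently,
\[
[X,N_{ij}]=-\p_-[J_i,J_j]=0 .
\]
By (a), $N_{ij}=\sum_kc^k_{ij}J_k$ with polynomial coefficients on $\mathcal S$.
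Their degrees are $m_i+m_j-m_k-h-1<h$, so $\p_-c_{ij}^k=0$. Then
\[
[Y_i,Y_j]X=\p_-N_{ij}=\sum_kc^k_{ij}\,\p_-J_k,\qquad\text{that is,}\qquad
[Y_i,Y_j]=\sum_kc^k_{ij}Y_k .
\]
Applying the last equation to $T_k$ gives $c^k_{ij}=0$. Thus $N_{ij}=0$ and
$[Y_i,Y_j]=0$.

The $Y_i$ lower degrees, so their flows are polynomial. Let
\begin{equation}\label{XT}
X(T)=\exp\Big(\sum_iT_iY_i\Big)X\,\Big|_{X=e_+}
\end{equation}
be the point reached from $e_+$ in the times $T_1,\dots,T_r$. The invariants
\eqref{T} take the values $T_i$ at this point, which justifies the notation. We
write $J_i(T)=J_i(X(T))$ and $\p_i=\p/\p T_i$. We have shown that
\begin{equation}\label{flat}
[J_i(T),J_j(T)]=0,\qquad \p_iJ_j(T)=\p_jJ_i(T).
\end{equation}
Hence the operators
\begin{equation}\label{D}
\D_i=z\p_i+J_i(T)\qquad\text{on}\qquad M=V[T,z]
\end{equation}
commute with each other, and $[\D_i,T_j]=z\delta_{ij}$. We put $\deg z=h+1$. Then
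$\D_i$ has degree $m_i$, the degrees in $M$ are nonnegative, and the part of degree
zero is $\C v_0$.

\subsection{The deformed chiral ring}

We study $M/zM=V[T]$, on which $\D_i$ acts as $J_i(T)$. Let $\mathcal A$ be the
commutative algebra of operators generated by the $T_i$ and $J_i(T)$, and put
\[
y_i(\xi)=\lambda(J_i(\xi)),\qquad\xi\in\h .
\]
These polynomials belong to $R$. For a regular $\xi$, the element $X(T(\xi))$ is
conjugate to $\xi$. The joint eigenvalues of the $J_i(T(\xi))$ are then
$y_i(w\xi)$, $w\in\W$, and each has multiplicity one. A polynomial in $T_i$ and
$J_i(T)$ therefore vanishes if and only if the same polynomial in $T_i(\xi)$ and
$y_i(\xi)$ does. This identifies $\mathcal A$ with a graded subalgebra of $R$.

By (c) and the graded Nakayama lemma, $V[T]=\mathcal Av_0$. Since $\mathcal A$ is
commutative and acts faithfully, $V[T]\cong\mathcal A$. Now (d) gives
$\mathcal A=R$. Thus the $T_i$ and $y_i$ generate $R$, and $V[T]$ is a free
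$R$-module with the generator $v_0$.

In particular, the affine space $\operatorname{Spec}R$ is embedded in $\C^{2r}$ with
the coordinates $(T,y)$. It is Lagrangian for $\omega=\sum dy_i\wedge dT_i$. Indeed,
near a generic point let $\Pi(T)$ be the projector onto the joint eigenline. Then
$\p_iy_j=\tr(\Pi\,\p_iJ_j)$, which is symmetric in $i$ and $j$ by \eqref{flat}.

We choose $A\subset\{1,\dots,r\}$ so that the $y_i$ with $i\in A$ form a minimal
system of generators of $R_0$. We put
\[
n=|A|,\qquad x=(y_i)_{i\in A},\qquad T_A=(T_i)_{i\in A},\qquad
T'=(T_j)_{j\notin A},
\]
and write $x_i=y_i$ for $i\in A$. We claim that
\begin{equation}\label{coord}
R=\C[x,T'] .
\end{equation}
Let $E$ be the tangent space to $\operatorname{Spec}R$ at the origin and
$E_0=E\cap\{T=0\}$. Then $E_0$ is the tangent space to $\operatorname{Spec}R_0$, so
the $x_i$ are coordinates on it. Suppose that $x$ and $T'$ vanish on $v\in E$. For
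every $w\in E_0$, we have $0=\omega(w,v)=\sum_{i\in A}x_i(w)T_i(v)$. Hence
$T_A(v)=0$, so $v\in E_0$ and $v=0$. The $r$ homogeneous elements $x,T'$ thus have
independent differentials at the origin, which proves \eqref{coord}.

\subsection{The potential and its Gauss--Manin system}

The operators $\D_A=(\D_i)_{i\in A}$, $T'$, and $z$ commute. Consider the map
\begin{equation}\label{iso}
\C[x,T',z]\to M,\qquad p\mapsto p(\D_A,T',z)\,v_0 .
\end{equation}
It is bijective modulo $z$ by \eqref{coord}. Both sides are nonnegatively graded and
have no $z$-torsion, so the map itself is bijective.

We transfer the remaining operators to the left side of \eqref{iso}. The
commutation relations give
\begin{equation}\label{ops}
T_i=-z\frac{\p}{\p x_i}-a_i\quad(i\in A),\qquad
\D_j=z\frac{\p}{\p T_j}+a_j\quad(j\notin A),
\end{equation}
where the polynomials $a_i$ and $a_j$ correspond to $-T_iv_0$ and $\D_jv_0$. The
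degrees of these vectors are $h+1-m_i$ and $m_j$, which are {\it less than the
degree of $z$}. Hence $a_i$ and $a_j$ do not contain $z$. They are the elements
$-T_i$ and $y_j$ of the ring \eqref{coord}.

The $r$ operators \eqref{ops} commute, so
$\sum_{i\in A}a_i\,dx_i+\sum_{j\notin A}a_j\,dT_j=dU$ for a polynomial $U(x,T')$ of
degree $h+1$. This is the classical generating function of our Lagrangian
submanifold. By Euler's identity, it is the element
\begin{equation}\label{U}
U=\frac1{h+1}\Big(\sum_{j\notin A}(h+1-m_j)\,T_jy_j-\sum_{i\in A}m_i\,T_iy_i\Big)
\end{equation}
of $R$, written in the coordinates \eqref{coord}. Regarding $x$ and $T$ as
independent variables, we define
\begin{equation}\label{W}
W(x;T)=U(x,T')+\sum_{i\in A}T_ix_i,\qquad f(x)=U(x,0).
\end{equation}

The polynomial Brieskorn lattice of $W$ is the quotient of $\C[x,T,z]\,dx$ by the
images of the operators $z\p/\p x_i+a_i+T_i$, $i\in A$. We map it to $M$ by
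\[
c(T_A)\,p(x,T',z)\,dx\ \mapsto\ c(T_A)\,p(\D_A,T',z)\,v_0 .
\]
The first equation in \eqref{ops} says that the relations go to zero. The relations
also allow us to remove $T_A$ from any representative, and on the remaining
representatives the map is \eqref{iso}. It is therefore a $\C[T,z]$-linear
isomorphism. For $i\in A$, the Gauss--Manin operator is $z\p_i+x_i$, and it goes to
$\D_i$ because $[\D_i,c]=z\p_ic$. For $j\notin A$, the operator is $z\p_j+a_j$, and
it goes to $\D_j$ by the second equation in \eqref{ops}.

Setting $z=0$ and $T=0$, we find that the Jacobi ring of $f$ is $R_0$. It is
finite-dimensional, so the singularity is isolated. Since the $x_i$ are minimal
generators, $f$ has no terms of order less than three. Some derivative of $f$ must
be nonzero on the $x_i$-axis, so $f$ contains a monomial $x_i^ax_j$ with $a\ge2$.
Hence
\begin{equation}\label{half}
2m_i\le h\qquad(i\in A).
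\end{equation}
We summarize this section as follows.

\medskip
{\bf Theorem 2.} {\it For every minuscule representation $V$ of a simply laced
simple Lie algebra, the polynomial $f$ in \eqref{W} has an isolated singularity
with the Jacobi ring $R_0$. The polynomial Brieskorn lattice of its deformation $W$
is $V[T,z]$. Under this identification, $[dx]=v_0$ and the Gauss--Manin operators
are $z\p_i+\nabla I_i(X(T))$, with $X(T)$ given by \eqref{XT}.}
\medskip

At $T=0$ we obtain a graded subspace $V\subset\cH_f$ with $\cH_f=V[[z]]$. In the
appendix, we verify that it is a good basis.

\section{\bf Gauss--Manin system and the canonical flat coordinates}

\subsection{Monodromy, Stokes matrices, and the canonical basis}

We now prove that $V$ satisfies \eqref{can}. The top degree of $R_0\cong V$ is
$-2\lambda(\rho)$. It is also the degree $\sum_{i\in A}(h+1-2m_i)$ of the Hessian of
$f$. The form corresponding to a vector of weight $\nu$ in $V$ therefore has the
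weight
\begin{equation}\label{wt}
p=\frac{(\nu-\lambda)(\rho)+\sum_{i\in A}m_i}{h+1}=\frac n2+\frac{\nu(\rho)}{h+1}.
\end{equation}
We must show that $\kappa$ reverses the sign of $\nu(\rho)$. The monodromy alone
gives this only modulo $h+1$, which is not enough when marginal or irrelevant
fields are present. We obtain the rest from the Stokes matrices of the deformed
potential.

For fixed $T$, the terms of $W-f$ have lower degree in $x$ than $f$. The groups
$H_n(\C^n,\operatorname{Re}(W/z)\ll0;\mathbb Z)$ hence form a local system over all
$T$ and $z\ne0$, whose complexification is dual to the Gauss--Manin system
\cite{Pham}. By Theorem~2 and homogeneity, the covectors
\[
\Psi_\Gamma:\ v\mapsto z^{-n/2}\int_\Gamma e^{W/z}\,v,\qquad v\in V,
\]
satisfy
\begin{equation}\label{zeq}
\begin{gathered}
z\p_i\Psi=\Psi J_i(T),\qquad
z\p_z\Psi=\Psi\Big(\frac\rho{h+1}-\frac{\mathcal U}z\Big),\\
\mathcal U=\sum_i\Big(1-\frac{m_i}{h+1}\Big)T_iJ_i(T).
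\end{gathered}
\end{equation}
All the coefficients lie in $\g$. Let $G\subset GL(V)$ be the connected group with
the Lie algebra $\g$, and let $\mathbb T=\exp\h$ be its maximal torus.

By Euler's identity, $\mathcal U$ is multiplication by $W$ in the Jacobi ring, so its
eigenvalues are the critical values. For $T=T(\xi)$ with a regular $\xi$, it is
conjugate to
\[
u(\xi)=\sum_i\Big(1-\frac{m_i}{h+1}\Big)T_i(\xi)J_i(\xi)\in\h .
\]
The polynomial map $u$ is nonzero and $\W$-equivariant, so its image spans $\h$. We
can therefore choose a regular $\xi$, outside countably many hypersurfaces, such
that no nonzero element of the weight lattice vanishes on $u(\xi)$. The $\mu$
critical values $u_\nu=\nu(u(\xi))$ are then distinct, the critical points are
nondegenerate, and the group $\sum\mathbb Zu_\nu$ has rank $r$.

We fix this $T$. Let $\mathcal G$ be the differential Galois group of the equation in
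$z$ over the field of meromorphic germs at $z=0$. It contains the monodromy. By the
density theorem of Ramis \cite[Theorem 8.10]{PS}, it is the smallest algebraic group
containing the exponential torus, the formal monodromy, and the Stokes matrices.

We describe these generators in the basis of Lefschetz thimbles $\Gamma_\nu$. The
thimbles form an integral basis of cycles and give the canonical sectorial
solutions $\Psi_{\Gamma_\nu}\sim e^{u_\nu/z}(\psi_\nu+O(z))$ with $\psi_\nu\neq0$
(see \cite{Pham} and \cite[Sec.~8]{Her2}). The formal monodromy is thus trivial, and
the Stokes matrices are integral and unipotent. The exponential torus consists of
the diagonal matrices with the entries $\chi(u_\nu)$, where $\chi$ is a character of
$\sum\mathbb Zu_\nu$. It has dimension $r$ and is defined over $\Q$. It follows that
$\mathcal G$ is connected, is defined over $\Q$, and contains a torus of dimension $r$.

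We let $\mathcal G$ act in the fibre $V$ at $z=1$. The fundamental solution that equals
the identity at $z=1$ takes values in $G$, so $\mathcal G\subset G$. We now transport
$\mathcal G$ to $T=0$, keeping $z=1$. The transport is an element of $G$ and respects the
rational structures and the monodromy. At $T=0$ the monodromy group of \eqref{zeq}
is generated by
\[
\sigma=\exp\frac{2\pi i\rho}{h+1}.
\]
Up to the sign $(-1)^n$, it is induced by the monodromy of the cycles, so $\sigma$ is
rational. We thus have a connected group $\mathcal G\subset G$ of rank $r$, which contains
$\sigma$ and is defined over $\Q$ for the rational structure of $H=V$.

Every root satisfies $0<|\alpha(\rho)|<h+1$. Hence the identity component of the
centralizer of $\sigma$ in $G$ is $\mathbb T$. The semisimple element $\sigma$ of the
connected group $\mathcal G$ lies in a maximal torus of $\mathcal G$. This torus has
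dimension $r$ and commutes with $\sigma$, so it equals $\mathbb T$. Therefore
$\mathbb T$ is the identity component of the centralizer of $\sigma$ in $\mathcal G$. We
conclude that {\it $\mathbb T$ is defined over $\Q$}.

In particular, $\kappa$ normalizes $\mathbb T$. It takes the line of weight $\nu$ to the
line of weight $a\nu$, where $a$ is an automorphism of the character lattice of
$\mathbb T$. Since $a$ permutes the weights of $V$, it preserves the invariant form
$\sum_\nu\nu^2$. It also preserves the lattice spanned by the differences of the
weights, which is the root lattice. In the simply laced case the roots are the
shortest nonzero vectors of this lattice, so $a$ permutes the roots.

Because $\kappa$ is antilinear and commutes with $\sigma$, we have
$(a\alpha)(\rho)\equiv-\alpha(\rho)$ modulo $h+1$. For a simple root, this congruence
and the bound $|(a\alpha)(\rho)|\le h-1$ force $(a\alpha)(\rho)=-1$. By linearity,
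\[
(a\nu)(\rho)=-\nu(\rho)
\]
for all weights $\nu$. In view of \eqref{wt}, this is \eqref{can}.

The argument has a further consequence. The linear span of $\mathbb T$ in $\End V$ is
the algebra of all matrices diagonal in the weight basis, and it is defined over
$\Q$. Its rational points form a commutative semisimple $\Q$-algebra of dimension
$\mu$ that preserves the Hodge decomposition. This is the definition of complex
multiplication.

\subsection{The explicit expression for the flat coordinates}

We set $T'=0$. Then $W$ becomes the linear deformation \eqref{lin} of $f$. The frame
of Theorem~2 has the form \eqref{frame}, so by the beginning of Sec.~3,
\[
dQ_0=\sum_{i\in A}J_i(X(T))\,dT_i .
\]
By \eqref{half}, each $T_i$ with $i\in A$ has degree at least $h/2+1$. The components
of $X(T)$ have degrees at most $h$. Hence no product of two such $T_i$ can occur in
\eqref{XT}, and
\begin{equation}\label{Xlin}
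X(T)=e_++\sum_{j\in A}T_jb_j,\qquad b_j=\p_-J_j(e_+).
\end{equation}
Integrating $dQ_0$ along a ray, we obtain \eqref{Q0}. The $\g_k$-component of $Q_0$ has
degree $h+1-k\le2h<4(h/2+1)$, so $Q_0$ is at most cubic.

The invariants in this final formula need not be flat. A linear change among flat
invariants of the same degree keeps them flat. Any basic invariants therefore
differ from some flat ones by sums of products of invariants of lower degrees. For
$i\in A$, the factors have degrees less than $h/2$ by \eqref{half}. They vanish at
$T'=0$ and on the line $e_++ue_-$, and hence so do the gradients of their products.
Thus $b_j$, $Q_0$, and the restrictions of the $x_i$ to $T'=0$ do not change. The
classes of all the $y_i$ in $R_0$ do not change either, so the same set $A$ can be
used.

Combining this with Theorem~1, Sec.~5.1, and the appendix, we arrive at our main
result.

\medskip
{\bf Theorem 3.} {\it Let $V$ be a minuscule representation of a simply laced
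simple Lie algebra, and let $f$ be the potential \eqref{W} of the corresponding
Kazama--Suzuki model.

{\rm(i)} The subspace $V\subset\cH_f$ is the canonical good basis of $f$.

{\rm(ii)} For its primitive form, the flat coordinates on the whole versal
deformation \eqref{F} are the components of
\[
s(t)=\sum_\tau\frac{t^\tau}{\tau!}\,Q_\tau(0)\,v_0 ,
\]
where $Q_\tau(0)$ is given by \eqref{Qtau} and $Q_0$ is the polynomial \eqref{Q0}, of
degree at most three, acting in $V$. The same sum without $v_0$ gives the second
derivatives of the prepotential by \eqref{sQ}, with $\eta$ determined up to a factor
by \eqref{eta}.

{\rm(iii)} The Hodge structure of the Milnor fibre of $f$ has complex
multiplication.}
\medskip

String compactifications use tensor products of such models, whose potentials are
sums $f_1+\dots+f_m$ in separate variables. The Brieskorn lattice, the pairing, and
the group of cycles of a sum are the tensor products of those of the summands. Hence
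$V_1\otimes\dots\otimes V_m$ is the canonical good basis. Theorem~3 holds for it with
$Q_0$ equal to the sum of the polynomials \eqref{Q0}, each acting in its own factor.

\section{\bf Gepner singularities and the exceptional models}

\subsection{Gepner singularities}

Let $\g=\mathfrak{sl}_h$ with the trace form, $V=\Lambda^n\C^h$ with $2n\le h$, and
$I_i=\tr X^{i+1}/(i+1)$. Then $A=\{1,\dots,n\}$. In a basis $w_0,\dots,w_{h-1}$ of
$\C^h$, with $w_j=0$ for other $j$, we have
\[
e_+w_j=w_{j+1},\qquad b_iw_j=w_{j+i-h},\qquad e_-=b_1,\qquad
v_0=w_0\wedge\dots\wedge w_{n-1}.
\]
The characteristic polynomial of the matrix \eqref{Xlin} is linear in the $T_i$ for
degree reasons. Each of the $i$ nonzero entries of $b_i$ closes one cycle of length
$h+1-i$ with the entries of $e_+$. Therefore
\[
\det(q-X(T))=q^h-\sum_{i=1}^niT_iq^{i-1}.
\]
In particular, $\tr X^i=0$ and $J_i=X^i$ for $i\le n$. Hence
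$x_i=q_1^i+\dots+q_n^i$, where $q_1,\dots,q_n$ are $n$ of the eigenvalues. The
characteristic equation gives $\sum_aq_a^{h+1}=\sum_iiT_ix_i$. Equations \eqref{U}
and \eqref{Q0} become
\begin{equation}\label{Gepner}
f=-\frac{q_1^{h+1}+\dots+q_n^{h+1}}{h+1},\qquad
Q_0=\int_0^1\sum_{i=1}^nT_i\Big(e_++u\sum_{j=1}^nT_jb_j\Big)^idu .
\end{equation}
The powers here are those of $h\times h$ matrices, and the result acts in
$\Lambda^n\C^h$ by the Leibniz rule. The polynomial $f$ is the Gepner potential
written in power sums. For the model $SU(N)_k/(SU(N-1)_{k+1}\times U(1))$, we take
$h=N+k-1$ and $n=\min(N-1,k)$.

The canonical basis is here spanned by the Schur polynomials times $dx$, with Young
diagrams in the $n\times(h-n)$ rectangle. This is the basis used in \cite{BB}.
Indeed, in one variable the classes $q^jdq$, $0\le j<h$, have distinct monodromy
eigenvalues, so $\kappa$ takes $q^jdq$ to a multiple of $q^{h-1-j}dq$. The pullback
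to the variables $q_a$ commutes with $\kappa$ and takes the Schur classes to multiples
of the independent classes $\det(q_a^{j_b})\,dq$. So the Schur classes satisfy
\eqref{can}.

For $n=1$ we have $Q_0=Te_++\frac12T^2e_-$. A simple singularity has only one
primitive form up to a factor, so \eqref{main} then gives the flat coordinates of
\cite{Noumi,BGK}, up to normalization.

As a check with a marginal coupling, we take $h=5$, $n=2$, and $F=f+tx_2^3$. Let
$C=\p_2Q_0(0)$ and $C'=\p_2^2Q_0(0)$. On $\C^5$, the first sends $w_j$ to $w_{j+2}$.
The second kills $w_0,w_1$ and sends $w_2,w_3,w_4$ to $w_0,2w_1,w_2$. The tree with one
marked vertex gives $v=C^3v_0=3w_4\wedge w_3$. The three trees with two marked
vertices give
\[
\tfrac12\big(C'C^4+2CC'C^3+3C^2C'C^2+2C^3C'C+C^4C'\big)v_0
=\tfrac12(0+6+12+6+0)\,v .
\]
Thus $s=(t+12t^2+\dots)v$. On the other hand, the relations $q^5dq\equiv0$ and
$q^{j+6}dq\equiv(j+1)z\,q^jdq$ give $x_2^3dx\equiv v+3zv_0$ and
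$x_2^6dx\equiv30zv+O(z^2)$. The marginal flat coordinate is the ratio of the
coefficients of $v/z$ and $v_0$ in $e^{tx_2^3/z}dx$ \cite{LLSS,BB}. This ratio is
$(t+15t^2+\dots)/(1+3t+\dots)=t+12t^2+\dots$, in agreement with the tree sum.

\subsection{The exceptional models}

For $E_6$, formula \eqref{Q0} involves only the invariants of degrees $2$ and $5$. For
$E_7$, it involves those of degrees $2$, $6$, and $10$. Deformations by powers of
$x_1$ need only the quadratic invariant. With $I_1=(X,X)/2$, we have
$\p_1Q_0=X(T)$ and $\p_1^2Q_0=e_-$. For $F=f+tx_1^a$, in any of our models, Theorem~3
gives
\begin{equation}\label{x1}
s=t\,e_+^av_0+\frac{t^2}2\sum_{j=0}^{2a-2}
\big(1+\min(j,2a-2-j)\big)\,e_+^{2a-2-j}e_-e_+^{j}\,v_0+O(t^3).
\end{equation}

For example, take $E_6$ and the marginal value $a=13$. We use a weight basis in which
the entries of $e_+$ and $e_-$ are $0$ or $1$, so that powers of $e_+$ count paths in
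the weight diagram. The operator $e_-$ maps a chain of six weights of degrees
$j=11,\dots,16$ to a chain of degrees $0,\dots,5$ and kills the other weight vectors.
The numbers of paths from $\lambda$ to the weights of the first chain are
$12,45,78,78,78,78$. The numbers of paths from the weights of the second chain to the
only weight of degree $13$ are $78,78,78,78,45,12$. Dividing the products of these
numbers by $78$, we find that the sum in \eqref{x1} is $e_+^{13}v_0$ times
\[
12\cdot12+13\cdot45+12\cdot78+11\cdot78+10\cdot45+9\cdot12=3081 .
\]
The canonical marginal coordinate of the $E_6$ model is therefore
$t+\frac{3081}2t^2+O(t^3)$.

\section{\bf Conclusion}

The flat coordinates of a quasihomogeneous singularity are obtained from its linear
deformations by a universal sum over trees. For the Kazama--Suzuki singularities of
level one, the data on the linear deformations reduce to the cubic polynomial
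\eqref{Q0}. This gives the flat coordinates and the perturbed correlators of their
canonical Saito Frobenius manifolds, including all the Gepner singularities of
\cite{BGK}. For other singularities, Theorem~1 still applies, but $Q_0$ has to be
found separately.

Two questions remain open here. We have worked entirely on the Landau--Ginzburg
side and have not compared the result with perturbation theory in the coset
conformal field theory itself. We have also used the minuscule representation in an
essential way, and our argument does not cover the higher-level cosets whose chiral
rings are not of the form \eqref{R0}.

\section*{\bf Appendix: The higher residue pairing}

We show that $V$ is a good basis. Let $w_\circ$ be the longest element of $\W$, and let
$\delta$ be the diagram automorphism of $\g$ that acts on $\h$ as $-w_\circ$ and
permutes the simple root vectors. We put
\[
\theta=-\Ad(e^{\pi i\rho})\circ\delta .
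\]
This is an antiautomorphism and an isometry of $\g$. It preserves each $\g_k$, fixes
$e_+$, and acts on $\h$ as $w_\circ$. For an invariant polynomial $I$, the invariant
$I\circ\theta$ agrees with $I$ on $\h$, so $I\circ\theta=I$. The vector $\theta e_-$ is
proportional to $e_-$, and $I_r(e_++ue_-)=u$ gives $\theta e_-=e_-$. Hence $\theta$
preserves $\mathcal S$ and the fields $Y_i$, and it commutes with the maps $J_i$.
It follows that $\theta$ fixes $X(T)$ and all the $J_i(T)$.

The representation of $\g$ in $V^*$ in which $X$ acts as the transpose of $\theta X$ has
the same weights as $V$ and is hence isomorphic to $V$. There is therefore a
nondegenerate bilinear form $\eta$ on $V$, unique up to a factor, such that
\begin{equation}\label{eta}
\eta(Xa,b)=\eta(a,\theta(X)b),\qquad X\in\g .
\end{equation}
Since $\theta\rho=-\rho$, it pairs vectors whose degrees add up to $-2\lambda(\rho)$, as
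the residue pairing does. We extend it to $M$ by
\[
\tilde K(a,b)=\eta\big(a(T,z),b(T,-z)\big).
\]
The $J_i(T)$ are symmetric with respect to $\eta$, so $\tilde K$ satisfies \eqref{K} with
$z\nabla_i=\D_i$.

The higher residue pairing $K$ of $W$ is homogeneous, and $T$ and $z$ have positive
degrees, so $K$ takes polynomial values on $M$. Since $\tilde K$ is perfect, we can
write $K(a,b)=\tilde K(Sa,b)$, where $S$ is a $\C[T,z]$-linear operator of degree zero.
Both pairings satisfy \eqref{K}, so $S$ commutes with the $\D_i$. For degree reasons,
$Sv_0=cv_0$ with a constant $c$. By \eqref{iso}, $v_0$ generates $M$ under $\D_i$, $T_i$,
and $z$. Hence $S=c$, and $c\ne0$ because the residue pairing is nondegenerate.
Rescaling $\eta$, we obtain $K=\tilde K$. In particular, $K(V,V)\subset\C$, and the flat
metric is $\eta$.

\end{document}
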